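# Quantum Random Networks from Finite to Spanning Subgraphs

Claude

*Autonomous unpublished manuscript*

**In a quantum random network, every two of $N$ nodes share a weakly entangled link of strength $p$. Any fixed graph of Bell pairs is known to be obtainable from it, by local operations and classical communication, at $p\propto N^{-2}$. We extend this result to graphs of every size. Each bounded-degree graph on $n\le N$ nodes appears at $p=\Theta(n/N^2)$, whatever its shape. In particular, connectivity, Hamilton cycles and spanning lattices all appear at $p=\Theta(1/N)$, below the Erdős–Rényi connectivity threshold. For fixed graphs, the dependence on the maximum degree is shown to be exponential. At $p=N^{-z}$ with $1<z<2$, the largest obtainable clique has $\Theta(\log N)$ nodes. The protocols are exact and heralded, and the lower bounds hold for all protocols.**

Entanglement changes which structures a random network can support. Acín, Cirac and Lewenstein showed that joint operations at the nodes can lower percolation thresholds on lattices [1], and Cuquet and Calsamiglia found the same on complex networks [2]. The review of Biamonte, Faccin and De Domenico [3] singles out a stronger effect, due to Perseguers et al. [4]. In the quantum version of the Erdős–Rényi graph, all finite subgraphs appear at the common scale $p\propto N^{-2}$.

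That theorem keeps the subgraph fixed as $N$ grows. For a target with $n$ nodes and $l$ links, its protocol starts from $n+4^l$ excited nodes and then postselects. It therefore needs $N^2p$ of order at least $4^l$, and cannot go beyond $l=O(\log N)$. Xia et al. recently realized a four-node conversion of this kind on a photonic chip [5]. To our knowledge, the fixed-subgraph theorem has remained the strongest general result on the model (see [6,7] for surveys).

Here we determine the threshold, up to a constant factor, for every bounded-degree graph that fits in the network. We also find its exponent for all graphs whose maximum degree is well below or well above $\log N$. Box 1 lists some consequences. Links are pure and local operations are ideal throughout, as in the main theorem of [4].

> **Box 1 | Classical and quantum random networks compared.** The classical column describes $G(N,p)$ [8,9], which results from converting each link separately. The quantum column is proved below.
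>
> | Quantity | Classical | Quantum |
> |---|---|---|
> | Threshold for a cycle on $N^{\alpha}$ nodes, $0<\alpha<1$ | $N^{-1+o(1)}$ | $\Theta(N^{\alpha-2})$ |
> | Threshold for connectivity | $\sim\ln N/N$ | between $2\ln2/N$ and $4\ln 2/N$, asymptotically |
> | Threshold for a Hamilton cycle | $\sim\ln N/N$ | $\Theta(1/N)$ |
> | Threshold for a spanning square lattice | $N^{-1/2+o(1)}$ | $\Theta(1/N)$ |
> | Largest clique at $p=N^{-z}$, $1<z<2$ | $2$ | $\Theta(\log N)$ |

## Subgraphs in quantum vs classical random networks

Every pair of nodes shares one copy of

$$|\varphi\rangle=\sqrt{1-\varepsilon}\,|00\rangle+\sqrt{\varepsilon}\,|11\rangle,\qquad \varepsilon=p/2,\quad 0\le p\le1 .$$

We write $|G\rangle$ for the state of the network and call a link in the state $|11\rangle$ *excited*. In the computational basis, the excited links are distributed as $G(N,\varepsilon)$. Local operations and classical communication (LOCC) can turn one link into a Bell pair with probability $p$ [10].

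Let $H$ be a simple graph with $n\le N$ nodes, none isolated, $l$ links and maximum degree $\Delta$. The state $|H\rangle$ consists of one Bell pair for each link of $H$. A protocol *obtains* $H$ when it announces success, names $n$ nodes, and leaves them exactly in $|H\rangle$.

Let $P(H,p)$ be the supremum of the success probability over LOCC protocols. It is nondecreasing in $p$, because a link can be weakened deterministically [11]. The quantum threshold is

$$p_Q(H)=\inf\{p:\ P(H,p)\ge 1/2\}.$$

**Theorem 1 (subgraphs of any size).** *There is an absolute constant $C$ such that, for all $N$ and $H$,*

$$\max\Big\{\frac n2,\ 2^{-8}\min\big(2^{\Delta/2},\sqrt N\big)\Big\}\ \le\ N^2p_Q(H)\ \le\ \min\big\{C^{\Delta}n,\ 400\,\Delta N\big\}. \tag{1}$$

*For bounded $\Delta$, $P(H,p)\to0$ if $N^2p/n\to0$, and $P(H,p)\to1$ if $N^2p/n\to\infty$.*

The theorem of [4] is the case of constant $n$. Equation (1) is stronger even there. For a $k$-node clique and large $N$ it gives $N^2p_Q=2^{\Theta(k)}$, whereas the earlier protocol needs order $2^{k(k-1)}$ or more.

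**Theorem 2 (spanning subgraphs).** *Fix $0<\delta<1$. Limits refer to $N\to\infty$.*

*(a) If $p\ge400\Delta/N$, then $H$ can be obtained on nodes prescribed in advance, with probability at least $1-e^{-\Delta N/4}$.*

*(b) If $p\ge(4\ln2+\delta)/N$, a connected graph of Bell pairs on all $N$ nodes can be obtained with probability tending to one.*

*(c) Let $1\le d\le\log_2N$ and $p\le(2\ln2-\delta)d/N$. Every protocol has vanishing probability of producing a spanning graph of minimum degree at least $d$, even if the graph may depend on the outcomes.*

Thus all spanning $\Delta$-regular graphs with $\Delta\le\log_2N$ have threshold $\Theta(\Delta/N)$, with absolute constants.

**Theorem 3 (growing degree).** *As $N\to\infty$,*

$$p_Q(H)=\begin{cases} n\,N^{-2+o(1)}, & \Delta/\log N\to0,\\[2pt] \Delta\,N^{-1+o(1)}, & \Delta/\log N\to\infty.\end{cases}$$

*For fixed $1<z<2$, the largest clique with $p_Q\le N^{-z}$ has $\Theta(\log N)$ nodes.*

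The next two sections give the protocols, and the following one gives the lower bounds. We often use the following fact. Suppose some qubits are in the state $(|x\rangle\pm|y\rangle)/\sqrt2$, for bit strings $x$ and $y$. Any two qubits on which the strings differ can then be left in a Bell pair, by measuring the others in the basis $|\pm\rangle$ and correcting locally.

## Quantum subgraphs based on moving endpoints

A classical random graph with $p=O(1/N)$ has a positive fraction of isolated nodes. A quantum node can avoid isolation with certainty, provided it gives up the choice of its partner. The measurement we use is an instance of Nielsen's deterministic conversion [11]. Leaving the partner unspecified is the idea of random distillation, due to Fortescue and Lo [12].

**Lemma 1 (a certain link to a random partner).** *Let $v$ have unused links to a set $W$, with $(1-\varepsilon)^{|W|}\le1/2$. Using only these links, $v$ obtains with certainty a Bell pair with some node of $W$.*

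*Proof.* The links are in the state $\sum_{S\subseteq W}\sqrt{\pi(S)}\,|S\rangle_v|S\rangle_W$, where $S$ lists the excited links. Every $\pi(S)$ is at most $\pi(\emptyset)\le1/2$.

Divide a circle of unit circumference into arcs of lengths $\pi(S)$. Let $\pi(S,S')$ be the measure of the points of arc $S$ whose antipode lies in arc $S'$. This function is symmetric, vanishes for $S=S'$, and satisfies $\sum_{S'}\pi(S,S')=\pi(S)$. Hence the operators

$$\sqrt{\frac{\pi(S,S')}{\pi(S)}}\,|S\rangle\langle S|+\sqrt{\frac{\pi(S,S')}{\pi(S')}}\,|S'\rangle\langle S'|,$$

one for each unordered pair $\{S,S'\}$, form a measurement at $v$. It leaves the state $(|S\rangle|S\rangle+|S'\rangle|S'\rangle)/\sqrt2$. This gives a Bell pair between $v$ and any node that belongs to exactly one of $S$ and $S'$. ∎

**A probable link to a chosen partner.** The second tool is single-photon heralding [13,14]. We call the two-qubit measurement in the basis

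$$|00\rangle,\qquad |11\rangle,\qquad (|01\rangle\pm|10\rangle)/\sqrt2 \tag{2}$$

an *interference measurement*. Suppose a node applies it to its links with $v$ and $v'$. With probability $2\varepsilon(1-\varepsilon)\ge\varepsilon$, it leaves $v$ and $v'$ in a Bell pair. If $s$ nodes do so, they all fail with probability at most $(1-\varepsilon)^s$.

**Proof of Theorem 2(a).** Put $s=\lfloor1/\varepsilon\rfloor\ge2$. Then

$$(1-\varepsilon)^s\le(1+1/s)^{-s}\le\tfrac12,\qquad s\Delta\le N/200 .$$

We treat the links of $H$ one at a time. For the link $\alpha\beta$ we keep two *proxies* $v$ and $v'$, initially $\alpha$ and $\beta$. A node is *light* if at most $N/8$ of its links have been used. Each round proceeds as follows.

1. Select disjoint sets $W_0,W_1,W_2$, each of $s$ light nodes with unused links to both proxies.
2. The nodes of $W_0$ make interference measurements. If one succeeds, entanglement swapping along the chain of earlier proxies gives a Bell pair between $\alpha$ and $\beta$. Proceed to the next link of $H$.
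3. Otherwise apply Lemma 1 to $(v,W_1)$ and to $(v',W_2)$. The two partners become the new proxies.

We stop after at most $R=2\Delta N$ rounds.

It remains to check that the selection is always possible. A round uses at most $4s$ links, so at most $16s\Delta N$ link ends are ever used. At most $128s\Delta$ nodes are therefore not light.

Next consider any one node. When it was last selected, if ever, it had used at most $N/8$ links. It then used at most $2$ more in that round, and at most $2s$ as a proxy in the next. After that it acts only as an initial proxy, at most $\Delta$ times. It thus never uses more than

$$N/8+2+2s+2s\Delta\le N/8+5s\Delta$$

links. The number of nodes available for selection is consequently at least

$$N-2-2(N/8+5s\Delta)-128s\Delta\ \ge\ \tfrac34N-139s\Delta\ \ge\ 3s .$$

Each round acts on fresh links, so it succeeds with conditional probability at least $1/2$. We need $l\le R/4$ successes. By Hoeffding's inequality, the failure probability is at most $e^{-R/8}=e^{-\Delta N/4}$. ∎

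**Proof of Theorem 2(b).** Let $p=c/N$ with $c=4\ln2+\delta$, and choose $\gamma>0$ with $c(1-4\gamma)\ge4\ln2$. Independently for each link, *reserve* it with probability $\gamma$, and otherwise assign it to a random one of its ends. Chernoff bounds and a union bound show that, with probability tending to one, both of the following hold:

- every node is assigned at least $(1/2-\gamma)N$ links;
- every cut with at least $\gamma N$ nodes on each side has at least $\gamma^3N^2/2$ reserved links.

We grow a forest of Bell pairs in which each component contains exactly one node that has not yet acted. While some component has fewer than $\gamma N$ nodes, that node applies Lemma 1 to its assigned links leaving the component. There are at least $(1/2-2\gamma)N$ of them, which suffices because $e^{-c(1-4\gamma)/4}\le1/2$. Two components merge, and the invariant is preserved.

At the end there are at most $1/\gamma$ components, each with at least $\gamma N$ nodes. Now convert each reserved link separately. The components define at most $2^{1/\gamma}$ cuts, and each cut receives no Bell pair with probability at most $e^{-c\gamma^3N/2}$. ∎

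## Quantum subgraphs based on single excitations

For $p\ll1/N$, Lemma 1 does not apply. For $p\ll N^{-3/2}$, typically no node even has two excited links. A node of degree $\Delta$ must then store its $\Delta$ qubits in the position of a single excitation. We show that this can be arranged at a cost per node that is independent of $n$ and $N$.

**Proposition 1.** *There is an absolute constant $B$ such that, for $0<p\le1/N$,*

$$1-P(H,p)\le\frac{B^{\Delta}n}{N^2p}. \tag{3}$$

We take $B=2^{4030}$ and make no attempt to optimize it. We may assume $N>B^\Delta n$, since otherwise (3) is trivial.

The construction borrows from several sources. Counting excitations without locating them is the first step of [4]. Reading amplitudes as sums over matchings follows [4,15], and cancelling unwanted matchings by signs goes back to Valiant [16]. Preparing small resources in advance and fusing them is the architecture of linear-optical computing [17,18]. The new ingredient is Lemma 2, a gate whose success probability is only polynomially small in its dimension and does not decay with $N$.

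**Emitters and flying qudits.** Divide the nodes into two *zones* $Z$ and $Z'$, each of $r=\lfloor N/3\rfloor$ nodes, and at least $N/3$ *emitters*. Only links between an emitter and a zone are used.

For one emitter, let $|\emptyset\rangle$ be the state with no excited link. Let $|w\rangle$ be the state in which only its link to $w$ is excited, and put

$$|Z\rangle=r^{-1/2}\sum_{w\in Z}|w\rangle ,$$

with $|Z'\rangle$ defined likewise. These states describe both ends of the links. In an operator applied by the emitter, the same symbols refer to its own qubits. Qubits that have been measured are reset to $|0\rangle$.

Each emitter counts its excitations and is called *ready* if it finds exactly one. Ready emitters are in independent copies of $(|Z\rangle+|Z'\rangle)/\sqrt2$. Their number is binomial, with mean

$$M\ge\frac N3\cdot 2r\varepsilon(1-\varepsilon)^{2r-1}\ge\frac{N^2p}{18}. \tag{4}$$

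A local filter turns a ready emitter into any normalized state $\mu|Z\rangle+\nu|Z'\rangle$ with probability $1/2$. Preparing such a state therefore costs two ready emitters on average.

A *flying qudit* in $Z$ with alphabet $X$ is a family of emitters $(a_x)_{x\in X}$. In its basis state $|x\rangle$, the emitter $a_x$ is in $|Z\rangle$ and the others are in $|\emptyset\rangle$. Flying qudits with different emitters occupy disjoint sets of qubits.

**Lemma 2 (a gate on flying qudits).** *Let $T\subseteq X\times Y\times I\times J$, and put*

$$V=\sum_{(x,y,i,j)\in T}|i,j\rangle\langle x,y|,\qquad k=2|T|+|I|+|J| .$$

*Assume $8\le k\le\sqrt r$ and $|X|+|Y|\le k$. There is a heralded protocol, using $k$ prepared emitters, that takes two flying qudits in $Z$ to two flying qudits in $Z'$. On success it acts as $\rho\mapsto\kappa V\rho V^\dagger$, with $\kappa\ge k^{-33}$. The same holds with the zones exchanged.*

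*Proof.* Put $\theta=1/k$ and treat $I$ and $J$ as disjoint. Call the input emitters $a_x$ and $b_y$, and write the components of $\tau\in T$ as $(x_\tau,y_\tau,i_\tau,j_\tau)$. The $k$ *helpers* are:

- two emitters $u_\tau^+$ and $u_\tau^-$ for each $\tau\in T$, in the state $|Z\rangle$;
- one output emitter $o_i$ for each $i\in I\cup J$, in the state $(|Z\rangle+\theta|Z'\rangle)/\sqrt{1+\theta^2}$.

Inputs and helpers together carry $k+2$ excitations.

*Step 1.* Each node of $Z$ counts its excitations on links to these emitters. We continue if $k$ nodes find one and the rest find none. Call this set of $k$ nodes $W$.

On input $|x,y\rangle$, the state is now a sum over configurations. In each of them, exactly two output emitters are *away*, meaning in $|Z'\rangle$. The other $k-2$ helpers, together with $a_x$ and $b_y$, are matched bijectively to $W$. All configurations have amplitude

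$$\theta^2\,r^{-k/2}\,(1+\theta^2)^{-(|I|+|J|)/2}.$$

*Step 2.* Each helper makes a measurement with operators

$$\frac{\Pi_w+\theta(1-\Pi_w)}{\sqrt{1+k\theta^2}},\qquad w\in W,\quad \Pi_w=|w\rangle\langle w| .$$

Their squares sum to at most the identity, and the remainder is a failure outcome. We continue if all helpers obtain outcomes in $W$ and these are distinct. The outcome of helper $h$ is called its *home* and written $\bar h$. Each node of $W$ is then the home of exactly one helper.

*Step 3.* The nodes apply the following filters, each divided by $\sqrt{1+2k\theta^2}$:

$$\begin{aligned}
a_x:&\quad \langle\emptyset|+\theta\sum_{\tau:\,x_\tau=x}\big(\langle\bar u_\tau^+|-\langle\bar u_\tau^-|\big),\\
b_y:&\quad \langle\emptyset|+\theta\sum_{\tau:\,y_\tau=y}\langle\bar u_\tau^+|,\\
u_\tau^\pm:&\quad \langle\bar u_\tau^\pm|+\theta\big(\langle\bar o_{i_\tau}|+\langle\bar o_{j_\tau}|\big),\\
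o_i:&\quad |\emptyset\rangle\langle\bar o_i|+\sum_{w\in Z'}\Pi_w,\\
\bar h\in W:&\quad \langle h|+\theta\sum_{e\ne h}\langle e| .
\end{aligned}$$

In the last line, $e$ runs over inputs and helpers, and $|e\rangle$ means that the node's single excitation is on its link to $e$. No filter has more than $2k$ terms of weight $\theta$, so all of them are contractions.

*Surviving configurations.* The excitations of $a_x$ and $b_y$ must occupy the homes of two distinct helpers, say $u_\tau^\sigma$ and $u_{\tau'}^+$ respectively. These two displaced helpers must occupy homes of output emitters. An output emitter survives its filter only if it is at home or away, so exactly two such homes are vacant. The displaced helpers fill both, and every other helper that is not away is at home.

Suppose $\tau\ne\tau'$. Move $a_x$ to the home of $u_\tau^{-\sigma}$, move $u_\tau^{-\sigma}$ to the place held by $u_\tau^{\sigma}$, and return $u_\tau^\sigma$ home. This involution preserves the output and reverses the sign. All such configurations therefore cancel.

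Suppose $\tau=\tau'$. Then $\sigma=-$ and $(x_\tau,y_\tau)=(x,y)$. The helpers $u_\tau^\pm$ fill $\bar o_{i_\tau}$ and $\bar o_{j_\tau}$ in two ways. In both, the output emitters are left in the flying state $|i_\tau,j_\tau\rangle$.

Each remaining configuration has a factor $\theta^2$ from Step 1, $\theta^4$ from Step 2 and $\theta^8$ from Step 3. Every accepted outcome therefore implements

$$-2\,\theta^{14}\,r^{-k/2}\,\Lambda\,V,$$

where $\Lambda$ collects the normalizations. It depends on neither the input nor the outcome. Since Step 3 has at most $3k$ filters,

$$\Lambda^2\ge(1+k^{-2})^{-k}(1+1/k)^{-k}(1+2/k)^{-3k}\ge e^{-8}.$$

The accepted outcomes correspond to the injections of the helpers into $Z$. Their number is $r(r-1)\cdots(r-k+1)\ge r^k/2$. Hence $\kappa\ge2e^{-8}k^{-28}\ge k^{-33}$. ∎

**Hubs.** A *hub with $t$ ports* is a node holding $t$ qubits, each in a Bell state with its own flying qubit in $Z'$.

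**Lemma 3.** *Let $t$ be a power of two with $4^{t+2}\le r$. A hub with $t$ ports can be produced at an expected cost of at most $2^{134t}$ ready emitters. Its location is uniformly distributed over one zone.*

*Proof.* We first prepare

$$|F_t\rangle=2^{-t/2}\sum_{x\in\{0,1\}^t}|x\rangle\,|x_1\rangle\cdots|x_t\rangle ,$$

a state of one large flying qudit and $t$ flying qubits in $Z'$. Each stage is repeated with fresh material until it succeeds. Let $f(t)$ be the expected cost.

For $t=1$, apply Lemma 2 to two emitters in $|Z\rangle$, viewed as one-dimensional qudits, with $V=|0,0\rangle+|1,1\rangle$. Here $k=8$, so $f(1)\le20\cdot8^{33}\le2^{134}$.

To double $t$, take two copies of $|F_t\rangle$ and apply the isometry $|x\rangle|y\rangle\mapsto|(x,y)\rangle|*\rangle$ to their large qudits. The second output is one-dimensional and is discarded. The large qudit changes zone, and the flying qubits are untouched. Now $k=3\cdot4^t+1\le2^{4t}$, so by induction

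$$f(2t)\le k^{33}\big(2f(t)+2k\big)\le2^{132t}\cdot4\cdot2^{134t}\le2^{268t}.$$

All gates used for $|F_t\rangle$ have $k\le2^{t+2}\le\sqrt r$.

Finally, each node in the zone of the large qudit counts its excitations on links to that qudit's emitters. Exactly one node finds an excitation. It is uniformly distributed, independently of $x$, and it holds $x$ coherently as the label of its excited link. The emitters of the large qudit measure their links to this node in the basis $|\pm\rangle$, and the node corrects the signs. It now holds the first register of $|F_t\rangle$. ∎

**Fusing two ports.** Take one port at each of two hubs $v$ and $v'$, with emitters $(a_0,a_1)$ and $(b_0,b_1)$. Every node of $Z'$ makes the measurement (2) on its links to $a_0,b_0$, and again on its links to $a_1,b_1$.

With probability $1/2$, one excitation of each index is found, say at $w_0$ and $w_1$. Omitting unexcited emitters, the state is then proportional to

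$$|0\rangle_v|1\rangle_{v'}|w_0\rangle_{a_0}|w_1\rangle_{b_1}\ \pm\ |1\rangle_v|0\rangle_{v'}|w_0\rangle_{b_0}|w_1\rangle_{a_1},$$

which yields a Bell pair between $v$ and $v'$. The ports of a hub are in a product state with one another. Fusions thus succeed independently, and a failure damages nothing else.

**Proof of Proposition 1.** Put $s=5\Delta$, and let $t$ be the power of two with $15\Delta\le t<30\Delta$. Each hub has three batches of $s$ ports. Our assumption on $N$ gives $4^{t+2}\le r$ and $n+1\le r/2$.

Suppose first that ready emitters are unlimited. We maintain distinct *hosts* for some nodes of $H$, each a hub whose third batch is unused. We also maintain Bell pairs between hosts for some links of $H$. While a link $\alpha\beta$ is missing, we perform the following round.

1. Produce new hubs for $\alpha$ and $\beta$, distinct from each other and from all hosts. Each takes at most two attempts on average.
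2. If $\alpha$ has a host, fuse the host's third batch with the first batch of the new hub. If at least $\Delta-1$ fusions succeed, teleport the existing links of $\alpha$ to the new hub. Otherwise discard those links. In every case the new hub becomes the host of $\alpha$. Do the same for $\beta$.
3. Fuse the second batches of the two new hubs. One success establishes $\alpha\beta$.

Surplus Bell pairs are discarded. Let $\xi$ be the number of successes among $s$ fusions. Markov's inequality applied to $2^{-\xi}$ gives

$$\Pr[\xi\le\Delta-2]\le2^{\Delta-2}(3/4)^{5\Delta}\le2^{-\Delta-2}.$$

Whatever the history, the expected gain in established links during a round is therefore at least

$$1-2^{-5\Delta}-2(\Delta-1)2^{-\Delta-2}\ \ge\ \tfrac12 .$$

The number of established links never exceeds $l$. By optional stopping, the expected number of rounds is at most $2l\le\Delta n$. The number $Q$ of ready emitters consumed thus satisfies

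$$\mathbb E\,Q\le4\Delta n\,2^{134t}\le2^{4022\Delta}\,n .$$

The actual protocol fails only if $Q$ exceeds the supply, which is binomial with mean $M$. By Chebyshev's inequality, the supply is below $M/2$ with probability at most $4/M$. By Markov's inequality, $Q$ exceeds $M/2$ with probability at most $2\,\mathbb EQ/M$. Adding these and using (4) proves (3). ∎

**Upper bounds in Theorem 1.** Theorem 2(a) gives $N^2p_Q\le400\Delta N$. This bound is trivial when $400\Delta>N$, because $p_Q\le1$.

If $2B^\Delta n\le N$, then (3) gives $N^2p_Q\le2B^\Delta n$. Otherwise $N^2p_Q\le400\Delta N\le800\Delta B^\Delta n$. So $C=800B$ suffices.

Now let $\Delta$ be bounded and $N^2p/n\to\infty$. For $p\ge400\Delta/N$, use Theorem 2(a). For smaller $p$, use (3) at $\min(p,1/N)\ge p/(400\Delta)$. In both cases the failure probability vanishes. ∎

## Limits on arbitrary protocols

**The number of nodes.** For a bipartite pure state, one minus the largest eigenvalue of the reduced state cannot increase on average under LOCC [10]. Apply this to the cut around each node, and sum over the nodes. Initially each term equals $1-(1-\varepsilon)^{N-1}\le Np/2$. On success, $n$ of the terms are at least $1/2$. Hence

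$$P(H,p)\le N^2p/n. \tag{5}$$

This proves $N^2p_Q\ge n/2$, as well as the limit $P\to0$ in Theorem 1.

**Truncating the network.** Refine an LOCC protocol so that all discarded systems are measured. Each successful outcome then has a product Kraus operator $K=\bigotimes_vK_v$, where $K_v$ maps to the qubits that $v$ keeps, and $\sum_KK^\dagger K\le1$. Let $|H_K\rangle$ be the announced target and put

$$F=\sum_K|\langle H_K|K|G\rangle|^2 .$$

For an exact protocol, $F$ is the success probability. In general it is the success probability times the mean fidelity, so the bounds below also cover approximate protocols.

For a set $\mathcal A$ of graphs, let $|G_{\mathcal A}\rangle$ be the unnormalized part of $|G\rangle$ whose excited links form a graph in $\mathcal A$. Suppose that, for all $K$,

$$|\langle H_K|K|G_{\mathcal A}\rangle|^2\le\eta\,\big\|K|G_{\mathcal A}\rangle\big\|^2 .$$

The triangle inequality in $\ell^2$, taken over the outcomes, gives

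$$\sqrt F\le\sqrt\eta+\sqrt{\Pr[G(N,\varepsilon)\notin\mathcal A]} . \tag{6}$$

The same holds when the sum is restricted to a subset of the outcomes.

We also use a standard fact. A unit vector of Schmidt rank $R$ has squared overlap at most $R\,2^{-\Delta}$ with $\Delta$ Bell pairs across the same cut.

**Isolated nodes: proof of Theorem 2(c).** Put $q=(1-\varepsilon)^{N-1}$ and $g=N(q-2^{-d})$, and suppose $g>0$. The number of isolated nodes of $G(N,\varepsilon)$ has mean $Nq$ and variance

$$Nq(1-q)+Nq\,(N-1)\varepsilon(1-\varepsilon)^{N-2}\le2Nq .$$

Let $\mathcal A$ consist of the graphs with at least $Nq-g/2$ isolated nodes. By Chebyshev's inequality, its complement has probability at most $8Nq/g^2$.

Fix an outcome $K$. For each node, choose a rank-one projector $E_v$ whose range contains $K_v|0\cdots0\rangle$. These projectors commute. If $v$ is isolated in a basis graph, then $E_v$ fixes the image of that graph under $K$. So $K|G_{\mathcal A}\rangle$ lies in the spectral subspace where $E=\sum_vE_v$ is at least $Nq-g/2$.

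Now measure $E$ in $|H_K\rangle$, whose degrees are $d_v\ge d$. Each node is maximally mixed, so the mean is

$$\sigma=\sum_v2^{-d_v}\le Nq-g .$$

Non-adjacent nodes are uncorrelated. For adjacent nodes, $\langle E_uE_v\rangle\le2\cdot2^{-d_u-d_v}$, because a product state has fidelity at most $1/2$ with a Bell pair. The variance is therefore at most

$$\sigma+2\sum_{uv\in H_K}2^{-d_u-d_v}\ \le\ \sigma+\sum_vd_v4^{-d_v}\ \le\ 2Nq .$$

Chebyshev's inequality allows $\eta=8Nq/g^2$, and (6) yields

$$F\le\frac{32}{Nq\,(1-2^{-d}/q)^2}. \tag{7}$$

Under the hypotheses of the theorem, $q\ge(1-o(1))\,2^{-d}e^{\delta d/2}$. Thus $2^{-d}/q$ stays bounded away from one. Since $d\le\log_2N$, we also have $Nq\ge(1-o(1))N^{\delta/(2\ln2)}\to\infty$. Hence $F\to0$. ∎

**The exponential cost of degree.** A node with one excitation has about $N$ possible partners, so its Schmidt rank alone would allow $\log_2N$ Bell pairs. We show that most of this entanglement cannot be used when excitations are few.

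Discarding links, we may take $H$ to be a star with $\Delta$ leaves, each keeping one qubit. Put $m=N^2p/4$, an upper bound on the expected number of excited links.

For the analysis only, assign the nodes independently and uniformly to $D$ groups. Let $\mathcal A$ consist of the graphs in which each group contains at most one end of an excited link. A graph fails this condition if two links share a node, if one link has both ends in a group, or if two disjoint links have ends in a common group. Averaged over the assignment,

$$\Pr[G(N,\varepsilon)\notin\mathcal A]\le\frac{2m^2}N+\frac{m+2m^2}D .$$

Fix the assignment, and consider an outcome $K$ whose leaves lie in distinct groups. Let $v$ be its centre. Split $|G_{\mathcal A}\rangle$ into one term in which $v$ is isolated, and one term for each group $\Gamma$ that may contain the partner of $v$.

The first term is a product across the cut around $v$. In the term for $\Gamma$, the other excited links avoid $\Gamma$, and their allowed configurations and amplitudes do not depend on which member of $\Gamma$ is the partner. This term is therefore a state of $\{v\}\cup\Gamma$ times a state of the remaining nodes. After $K$ acts, $\Gamma$ keeps at most one qubit, so the term has Schmidt rank at most $2$ across the cut around $v$.

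It follows that $K|G_{\mathcal A}\rangle$ has Schmidt rank at most $2D$. So (6) applies to these outcomes with $\eta=2D\,2^{-\Delta}$. Any given outcome has two leaves in one group with probability at most $\Delta^2/(2D)$ over the assignment. Squaring (6) and averaging, we obtain

$$F\le\frac{\Delta^2}{2D}+\frac{4D}{2^{\Delta}}+\frac{4m^2}N+\frac{2m+4m^2}D . \tag{8}$$

Let $\Delta\ge16$ and $D=2^{\Delta-5}$. If $m\le\min(2^{\Delta/2},\sqrt N)/32$, then

$$F\le\tfrac1{16}+\tfrac18+\tfrac1{256}+\tfrac1{128}+\tfrac18<\tfrac12 .$$

Hence $N^2p_Q\ge\min(2^{\Delta/2},\sqrt N)/8$. For $\Delta<16$, the second lower bound in (1) follows from $n/2\ge1$. This completes the proof of Theorem 1. ∎

**Large degrees: proof of Theorem 3.** For $\Delta=o(\log N)$, the claim follows from (1), because $C^\Delta=N^{o(1)}$.

For $\Delta\ge4$, put $j=1+\lfloor(\Delta-4)/\log_2N\rfloor$. Let $\mathcal A$ consist of the graphs with all degrees below $j$. Around any node, $|G_{\mathcal A}\rangle$ has Schmidt rank at most $N^{j-1}\le2^{\Delta-4}$, so we may take $\eta=1/16$. The complement of $\mathcal A$ has probability at most $N(eN\varepsilon/j)^j$. By (6), this quantity must exceed $1/5$ whenever $P(H,p)\ge1/2$. Therefore

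$$p_Q(H)\ge\frac{2j}{eN}\,(5N)^{-1/j}. \tag{9}$$

If $\Delta/\log N\to\infty$, then $j\to\infty$ and the right side is $\Delta N^{-1+o(1)}$. This matches the upper bound in (1).

Finally let $p=N^{-z}$ with $1<z<2$. By (1), a $k$-node clique has $p_Q\le p$ whenever $kC^k\le N^{2-z}$, which allows $k$ of order $\log N$. Conversely, (9) forces $j\le1/(z-1)+o(1)$, and so $k\le\big(1/(z-1)+o(1)\big)\log_2N$. ∎

## Outlook in quantum random networks

The collapse of critical exponents found for fixed subgraphs persists at every size. At bounded degree, the number of nodes alone fixes the order of the threshold.

The same law holds for common multipartite states. Bell pairs along a path give a Greenberger–Horne–Zeilinger (GHZ) state, and Bell pairs along $H$ give the graph state of $H$ by gate teleportation. The bound (5) also applies to these states, since each of their qubits is maximally mixed. For $N^2p\to\infty$, the largest obtainable GHZ state and the largest obtainable two-dimensional cluster state therefore both have $\Theta(\min\{N,N^2p\})$ nodes. In particular, $p=c/N$ supports a giant connected component for every $c>0$, whereas the classical graph needs $c>1$.

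Several questions remain open. The connectivity constant is determined only within a factor of two. The exact exponent is undetermined when $\Delta$ is proportional to $\log N$. Our value of $C$ is enormous, so the single-excitation protocol establishes a scaling law and is not an experimental proposal. Finally, that protocol relies on exact interference, and we do not know which kinds of noise it tolerates.

**Data availability.** All results are analytical. No experiments or simulations were performed.
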